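\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{{C_2}}
\newcommand{\CP}{\C P}
\newcommand{\Mackey}[1]{{\underline{#1}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HS}{\Mackey{\HH}}
\newcommand{\MH}{\Mackey{H}_\GG}
\newcommand{\MM}{\Mackey{M}}
\newcommand{\cw}{c_{\omega}}
\newcommand{\cxw}{c_{\chi\omega}}

\begin{document}

\title[The cohomology of $B_\GG U(1)$ from two Gysin sequences]
{The $RO(\Pi B)$-graded cohomology of $B_\GG U(1)$ from two Gysin sequences}
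\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Costenoble's theorem describing the
$RO(\Pi B)$-graded ordinary cohomology of $B=B_\GG U(1)$, with Burnside ring
coefficients, as an algebra and as a free module over the cohomology of a point.
The tautological line bundle and its twist by the sign representation have
equivariantly contractible sphere bundles. The generators, the basis, and the
relations are all obtained from the two resulting Gysin sequences.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Costenoble and Waner \cite{CW} extended the grading of equivariant ordinary
cohomology so that every equivariant vector bundle has a Thom class and an Euler
class. The basic calculation in their theory is that of $B=B_\GG U(1)$, the
classifying space for complex $\GG$-line bundles. Writing $\HS$ for the
cohomology of a point with Burnside ring coefficients, Costenoble
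\cite[Theorem~11.3]{Co} proved that the cohomology of $B$ is
\[
 \HS[\zeta_0,\zeta_1,\cw,\cxw]\big/
 \langle\, \zeta_0\zeta_1-\xi,\ \ \zeta_1\cxw-(1-\kappa)\zeta_0\cw-e^2 \,\rangle
\]
and that it is free over $\HS$ on an explicit set of monomials. This extends the
$RO(\GG)$-graded calculation of Lewis \cite{Le}, and it is the starting point for
the calculations for finite projective spaces \cite{CHT} and for $BT^2$ \cite{CH}.

The proof in \cite{Co} is by isotropy separation. It first computes the
cohomologies of $B^\GG_+$, $B_+\wedge (E\GG)_+$, and $B_+\wedge\tilde E\GG$, and uses
them to construct $\zeta_0$ and $\zeta_1$ and to check the relations. It then shows
that the displayed algebra is free, by Bergman's diamond lemma \cite{Be}. Last, it
compares that algebra with the cohomology of $B$, which involves inverting $e$,
completing at $\xi$, and building an inverse from an infinite series. As noted in
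\cite[\S11]{Co}, the last step can be replaced by a criterion from \cite{CHT} that
recognizes a basis by its images in the nonequivariant cohomologies of a space and
of its fixed set. That route requires the criterion, its verification for each
family of monomials, and a prior construction of the generators and relations.
More recently, Beaudry, Lewis, May, Pauli, and Tatum \cite{BLMPT} computed the
cohomology of $B_\GG O(1)$ with constant $\mathbb F_2$ coefficients from the
$RO(\GG)$-graded cohomologies of Thom spaces, which they identify with stunted
projective spaces. Their method also recovers the $\mathbb F_2$ version of
Costenoble's theorem.

Our purpose is to prove the full theorem, restated as Theorem~\ref{thm:main}, from
one observation. The sphere bundle of the tautological bundle $\omega$ contracts to
a fixed point lying over one component of $B^\GG$, and that of its twist
$\chi\omega$ contracts to a fixed point lying over the other. So there are two
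Gysin sequences whose third terms are the cohomology of a point. One produces
$\zeta_1$, whose powers split it in the gradings $n\omega+RO(\GG)$ with $n\geq 0$.
The other produces $\zeta_0$, whose powers split it when $n\leq 0$. Iterating these
splittings writes out Costenoble's basis, after which the relations amount to
finding four integers. We need no isotropy separation, diamond lemma, freeness
theorem, or criterion for recognizing bases, and we never compute the cohomology of
$B^\GG$. Of the calculation of $\HS$ we use only its commutativity and three of its
groups.

Part~\ref{part:background} records what we use about ordinary cohomology.
Part~\ref{part:calculation} fixes notation for $B$ in \S\ref{sec:topology}, gives
the proof in \S\S\ref{sec:gysin}--\ref{sec:ring}, and deduces Lewis's theorem and
the result for other coefficients in \S\ref{sec:other}.

The model for the argument is the classical calculation of $H^*(\CP^\infty)$ by the
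Gysin sequence, as in \cite[\S14]{MS}. Its geometric input, which amounts to saying
that $B$ is its own Thom space, is well known. It is familiar from the work of Cole,
Greenlees, and Kriz \cite{CGK} on complex oriented theories, where products of Euler
classes of twists of $\omega$ form a topological basis, and its real analogue is the
first case of the description of Thom spaces used in \cite{BLMPT}. Ordinary
cohomology is not complex oriented. What we add is that each Gysin sequence still
splits in half of the gradings, and that the two halves suffice.

\part{Background on ordinary cohomology}\label{part:background}

\section{$RO(\Pi B)$-graded cohomology}\label{sec:cohomology}

Let $B$ be a $\GG$-space, $\Pi B$ its equivariant fundamental groupoid, and
$RO(\Pi B)$ the group of virtual representations of $\Pi B$. The fibers of a vector
bundle $\theta$ over $B$ define an element of $RO(\Pi B)$, also written $\theta$.
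The theory of \cite{CW} assigns to an ex-space $X$ over $B$ and an element
$\alpha\in RO(\Pi B)$ a Mackey functor $\MH^\alpha(X)$, the reduced cohomology of
$X$. Its value at $\GG/\GG$ is written $H_\GG^\alpha(X)$, its value at $\GG/e$ is
nonequivariant cohomology, and $\rho$ denotes the restriction from the first to the
second. Until \S\ref{sec:other}, coefficients not shown are in the Burnside ring
Mackey functor. All named elements lie at level $\GG/\GG$.

The theory has long exact sequences and natural cup products. For a space
$q\colon X\to B$ over $B$, the cohomology $\MH^\alpha(X_+)$ is that of $X$ over
itself in grading $q^*\alpha$, and is the usual $RO(\GG)$-graded Bredon cohomology
when $q^*\alpha$ is constant. A map over $B$ that is a weak $\GG$-equivalence of
total spaces induces an isomorphism. Besides these formal properties we use the
following theorem.

\begin{theorem}[Thom isomorphism {\cite[3.11.3]{CW}}]\label{thm:thom}
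Let $\theta$ be a $\GG$-vector bundle over $B$, with fiberwise one-point
compactification $T(\theta)$. There is a class $t\in H_\GG^\theta(T(\theta))$ that
restricts to a generator over each orbit. Multiplication by any such class is an
isomorphism
$\MH^{\alpha-\theta}(B_+;\Mackey T)\cong\MH^{\alpha}(T(\theta);\Mackey T)$
for all $\alpha$ and all Mackey functors $\Mackey T$. \qed
\end{theorem}

The Euler class $c_\theta\in H_\GG^\theta(B_+)$ is the restriction of $t$ to the zero
section. The cofibration $S(\theta)_+\to D(\theta)_+\to T(\theta)$ over $B$ thus gives
the Gysin sequence
\begin{equation}\label{eq:gysin}
 \cdots\to \MH^{\alpha-\theta}(B_+)\xrightarrow{c_\theta}\MH^\alpha(B_+)
 \to\MH^\alpha(S(\theta)_+)\to\MH^{\alpha-\theta+1}(B_+)\to\cdots.
\end{equation}

Write $\R^\sigma$ and $\C^\sigma$ for the real and complex sign representations, so
that $RO(\GG)$ has basis $1=[\R]$ and $\sigma=[\R^\sigma]$.

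\begin{lemma}\label{lem:vanishing}
For any $\GG$-space $X$, we have $\MH^{a+b\sigma}(X_+)=0$ if $a<0$ and $b\leq 0$.
\end{lemma}

\begin{proof}
By suspension this is $\MH^a(S^{|b|\sigma}\wedge X_+)$, the Bredon cohomology of a
space in a negative integer degree.
\end{proof}

\section{The cohomology of a point}\label{sec:point}

The Burnside ring $A(\GG)$ has basis $1$ and $\kappa=2-[\GG/e]$, with
$\rho(\kappa)=0$ and $(1-\kappa)^2=1$. Let $\HS=\MH^{RO(\GG)}(S^0)$, and write
$\HH^\alpha$ for its value at $\GG/\GG$ in grading $\alpha$. Let $e\in\HH^\sigma$ be
the Euler class of $\R^\sigma$, so that $e^2$ is the Euler class of $\C^\sigma$. We
have $\rho(e)=0$. Since multiplication by $[\GG/e]$ is $\rho$ followed by the
transfer, $\kappa e=2e$.

We quote a small part of Stong's calculation of $\HS$.

\begin{theorem}[{\cite[2.1 and 4.3]{Le}}]\label{thm:point}
The ring $\HS$ is strictly commutative and $\HH^0=A(\GG)$. The group $\HH^{2\sigma}$ is
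infinite cyclic, generated by $e^2$. The group $\HH^{2\sigma-2}$ is infinite cyclic,
generated by an element $\xi$ with $\rho(\xi)=1$, where $\C^\sigma$ is identified
nonequivariantly with $\C$. \qed
\end{theorem}

An $\HS$-module $\MM$ is \emph{free} on a set of homogeneous elements $m$ if the map
$\bigoplus_m\HS\to\MM$ given by multiplication by these elements is an isomorphism of
graded Mackey functors. Here and below we suppress the evident shifts in grading.

\part{The cohomology of $B_\GG U(1)$}\label{part:calculation}

\section{The topology of $B_\GG U(1)$}\label{sec:topology}

From now on $B$ is the space of complex lines in
$U=\C^\infty\oplus(\C^\sigma)^\infty$. Its fixed set has two components,
$B^0=\CP(\C^\infty)$ and $B^1=\CP((\C^\sigma)^\infty)$, and we choose points
$b_k\in B^k$. Let $\omega$ be the tautological line bundle and let
$\chi\omega=\omega\otimes_\C\C^\sigma$. For $\alpha\in RO(\Pi B)$, let
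$\alpha_k\in RO(\GG)$ be its value at $b_k$. The pair $(\alpha_0,\alpha_1)$ is
$(2,2\sigma)$ for $\omega$ and $(2\sigma,2)$ for $\chi\omega$. We recall the
description of the grading group from \cite[\S6]{Co}, with its proof.

\begin{lemma}\label{lem:grading}
Each element of $RO(\Pi B)$ is uniquely of the form $a+b\sigma+n\omega$ with
$a,b,n\in\Z$, and $\omega+\chi\omega=2+2\sigma$.
\end{lemma}

\begin{proof}
The spaces $B$, $B^0$, and $B^1$ are simply connected. So $\Pi B$ has a skeleton
consisting of $b_0$, $b_1$, and one free orbit, which has automorphism group $\GG$ and
a single map to each $b_k$. A representation therefore amounts to a pair
$(\alpha_0,\alpha_1)$ and a homotopy class of isomorphisms between their underlying
virtual vector spaces that commutes with $\GG$ up to homotopy. Such a class exists
exactly when the dimensions agree and the multiplicities of $\sigma$ have the same
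parity. There are then two, and they are exchanged by the stable automorphism of
$\alpha_1$ that reflects a trivial summand. Hence $RO(\Pi B)$ is the group of pairs
with $\alpha_1-\alpha_0\in\Z(2\sigma-2)$, and both claims follow.
\end{proof}

\begin{remark}[Signs]\label{rem:signs}
Call $a+b\sigma+n\omega$ \emph{even} if $a$ and $b$ are even. Even gradings are
represented by virtual complex bundles, and we always identify them by isomorphisms
that are complex linear on fibers. The equivariant automorphism group of a complex
representation is connected, so these identifications are unique up to homotopy and
are compatible with sums and restrictions. For the same reason, interchanging two
complex summands introduces no sign. Neither does moving $\C$ past $\R$ or
$\C^\sigma$ past $\R^\sigma$, these being even permutations. So elements in even
gradings are central, and on them $\rho$ is a multiplicative map to
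$H^*(\CP^\infty;\Z)=\Z[c]$, where $c$ is the nonequivariant Euler class of $\omega$.
\end{remark}

Restriction to $b_k$ gives maps
\[
 r_k\colon\MH^\alpha(B_+)\to\HS^{\alpha_k},\qquad k=0,1,
\]
which are multiplicative and are the identity on $\HS$.

For $\omega$ and $\chi\omega$ we use the standard Thom classes, those that restrict
to the suspension of $1$ over $b_0$ and $b_1$. (Any Thom class restricts there to a
pair of units of $A(\GG)$ with the same image under $\rho$. Such a pair is a unit of
$H_\GG^0(B_+)=A(\GG)\times_\Z A(\GG)$, by which we can divide.) The Euler classes of
$\C$ and $\C^\sigma$ are $0$ and $e^2$, so naturality gives
\begin{equation}\label{eq:euler}
\begin{aligned}
 r_0(\cw)&=0, &\qquad r_1(\cw)&=e^2, &\qquad \rho(\cw)&=c,\\
 r_0(\cxw)&=e^2, & r_1(\cxw)&=0, & \rho(\cxw)&=c.
\end{aligned}
\end{equation}

\section{The two Gysin sequences}\label{sec:gysin}

\begin{proposition}\label{prop:gysin}
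There are long exact sequences of $\HS$-modules
\begin{gather*}
 \cdots\to\MH^{\alpha-\omega}(B_+)\xrightarrow{\cw}\MH^\alpha(B_+)
  \xrightarrow{r_0}\HS^{\alpha_0}\to\MH^{\alpha-\omega+1}(B_+)\to\cdots,\\
 \cdots\to\MH^{\alpha-\chi\omega}(B_+)\xrightarrow{\cxw}\MH^\alpha(B_+)
  \xrightarrow{r_1}\HS^{\alpha_1}\to\MH^{\alpha-\chi\omega+1}(B_+)\to\cdots.
\end{gather*}
\end{proposition}

\begin{proof}
A unit vector determines the line containing it, so $S(\omega)=S(U)$. This space and
its fixed set $S(\C^\infty)$ are both contractible, so the inclusion of any fixed
point is a weak $\GG$-equivalence. A unit vector in the fiber of $\omega$ over $b_0$
is such a point. Restriction to it identifies $\MH^\alpha(S(\omega)_+)$ with
$\HS^{\alpha_0}$ and turns \eqref{eq:gysin} into the first sequence. The second is
obtained in the same way, since $S(\chi\omega)=S(U\otimes\C^\sigma)\cong S(U)$ and
$\GG$ acts trivially on the fiber of $\chi\omega$ over $b_1$.
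\end{proof}

\begin{corollary}\label{cor:zeta}
There are unique elements $\zeta_1\in H_\GG^{\omega-2}(B_+)$ and
$\zeta_0\in H_\GG^{\chi\omega-2}(B_+)$ with $r_0(\zeta_1)=1$ and $r_1(\zeta_0)=1$.
They satisfy $\rho(\zeta_0)=\rho(\zeta_1)=1$.
\end{corollary}

\begin{proof}
Take $\alpha=\omega-2$ in the first sequence and $\alpha=\chi\omega-2$ in the second.
In both cases the outer terms are $\MH^{-2}(B_+)=0$ and $\MH^{-1}(B_+)=0$, so the
middle map is an isomorphism onto $\HS^0$. The element
$\rho(\zeta_k)\in H^0(\CP^\infty;\Z)$ is $1$ because it restricts to $1$ at a point.
\end{proof}

The elements called $\zeta_1$ and $\zeta_0$ in \cite[\S9]{Co} restrict by definition
to the (regraded) identity on $B^0$ and $B^1$, respectively. By uniqueness they are
the same as ours.

For $n\in\Z$, consider the $\HS$-module
\[
 \MM_n=\MH^{n\omega+RO(\GG)}(B_+).
\]
By Lemma~\ref{lem:grading}, the cohomology of $B$ is the direct sum of the $\MM_n$.
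The elements $\zeta_1$ and $\cw$ lie in $\MM_1$, while $\zeta_0$ and $\cxw$ lie in
$\MM_{-1}$.

\begin{corollary}\label{cor:split}
For every $n\geq0$, the following maps are isomorphisms:
\begin{align*}
 \HS\oplus\MM_{n-1}&\to\MM_n, & (h,x)&\mapsto h\zeta_1^n+\cw x,\\
 \HS\oplus\MM_{-n+1}&\to\MM_{-n}, & (h,x)&\mapsto h\zeta_0^n+\cxw x.
\end{align*}
\end{corollary}

\begin{proof}
The map $h\mapsto h\zeta_1^n$ is a section of $r_0\colon\MM_n\to\HS$. So, for $\alpha$
in $n\omega+RO(\GG)$, the connecting maps in the first sequence of
Proposition~\ref{prop:gysin} vanish, leaving a split short exact sequence
$0\to\MM_{n-1}\to\MM_n\to\HS\to0$. Likewise, $h\mapsto h\zeta_0^n$ is a section of
$r_1\colon\MM_{-n}\to\HS$ and splits the second sequence.
\end{proof}

\section{The additive structure}\label{sec:additive}

\begin{definition}[{\cite[\S10]{Co}}]\label{def:basic}
A monomial in $\zeta_0$, $\zeta_1$, $\cw$, and $\cxw$ is \emph{basic} if none of
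$\zeta_0\zeta_1$, $\zeta_1\cxw$, and $\zeta_0^2\cw$ divides it.
\end{definition}

Put $\gamma=\zeta_0\cw$ and $\Gamma=\cw\cxw$. These lie in $\MM_0$, in gradings
$2\sigma$ and $2+2\sigma$.

\begin{proposition}\label{prop:basis}
For $n\geq0$, the modules $\MM_n$ and $\MM_{-n}$ are free over $\HS$ on the following
elements, where $0\leq i<n$ and $j\geq0$:
\[
\begin{array}{llll}
 \MM_n\colon\quad & \zeta_1^{n-i}\cw^i,\quad & \cw^n\Gamma^j,\quad
   & \cw^n\gamma\Gamma^j;\\[3pt]
 \MM_{-n}\colon\quad & \zeta_0^{n-i}\cxw^i,\quad & \cxw^n\Gamma^j,\quad
   & \cxw^n\gamma\Gamma^j.
\end{array}
\]
Consequently, $\MH^{RO(\Pi B)}(B_+)$ is free on the basic monomials.
\end{proposition}

\begin{proof}
Combining the first isomorphism of Corollary~\ref{cor:split} for $n=0$ with the second
for $n=1$ gives an isomorphism
\begin{equation}\label{eq:recursion}
 \HS\oplus\HS\oplus\MM_0\xrightarrow{\ \cong\ }\MM_0,\qquad
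 (h,h',x)\mapsto h+h'\gamma+\Gamma x.
\end{equation}
Applying it $N$ times shows that $\MM_0$ is the direct sum of $\Gamma^N\MM_0$ and a free
module on the $\Gamma^j$ and $\gamma\Gamma^j$ with $j<N$. In a given grading
$a+b\sigma$, the summand $\Gamma^N\MM_0$ is a copy of
$\MH^{(a-2N)+(b-2N)\sigma}(B_+)$, which is zero for large $N$ by
Lemma~\ref{lem:vanishing}. This proves the case $n=0$, and the other cases follow from
Corollary~\ref{cor:split} by induction on $n$.

Taken together, these bases consist of the monomials
\[
 \zeta_1^{k}\cw^p,\qquad \zeta_0^{k}\cxw^q,\qquad \zeta_0\cw^{p+1}\cxw^q,\qquad
 \cw^p\cxw^q\qquad(k\geq1,\ p,q\geq0),
\]
each occurring once. These are, in order, the basic monomials that involve $\zeta_1$,
those that involve $\zeta_0$ but not $\cw$, those that involve both $\zeta_0$ and $\cw$,
and those that involve neither $\zeta_0$ nor $\zeta_1$.
\end{proof}

\section{The ring structure}\label{sec:ring}

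\begin{proposition}\label{prop:relations}
In the cohomology of $B$,
\begin{equation}\label{eq:relations}
 \zeta_0\zeta_1=\xi\qquad\text{and}\qquad
 \zeta_1\cxw=(1-\kappa)\zeta_0\cw+e^2.
\end{equation}
\end{proposition}

\begin{proof}
The left sides lie in gradings $2\sigma-2$ and $2\sigma$. By \eqref{eq:recursion},
Lemma~\ref{lem:vanishing}, and Theorem~\ref{thm:point},
\begin{align*}
 H_\GG^{2\sigma-2}(B_+)
  &=\HH^{2\sigma-2}\oplus\HH^{-2}\gamma\oplus\Gamma H_\GG^{-4}(B_+)=\Z\xi,\\
 H_\GG^{2\sigma}(B_+)
  &=\HH^{2\sigma}\oplus\HH^{0}\gamma\oplus\Gamma H_\GG^{-2}(B_+)
   =\Z e^2\oplus A(\GG)\gamma.
\end{align*}
Thus $\zeta_0\zeta_1$ is an integer multiple of $\xi$, and applying $\rho$ shows that
the integer is $1$. Similarly,
\[
 \zeta_1\cxw=xe^2+(y+z\kappa)\zeta_0\cw
\]
for some integers $x$, $y$, and $z$. Apply $r_0$, $\rho$, and $r_1$ in turn. By
\eqref{eq:euler}, Corollary~\ref{cor:zeta}, and $\kappa e=2e$, the results are
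\[
 e^2=xe^2,\qquad c=yc,\qquad 0=(x+y+2z)e^2.
\]
As $e^2$ and $c$ have infinite order, $x=y=1$ and $z=-1$.
\end{proof}

We can now prove Costenoble's theorem.

\begin{theorem}\label{thm:main}
As a commutative $\HS$-algebra, $\MH^{RO(\Pi B)}(B_+)$ is presented by the generators
$\zeta_0$, $\zeta_1$, $\cw$, and $\cxw$ and the relations
\[
 \zeta_0\zeta_1=\xi\qquad\text{and}\qquad
 \zeta_1\cxw=(1-\kappa)\zeta_0\cw+e^2.
\]
As an $\HS$-module it is free on the basic monomials, which are listed in
Proposition~\ref{prop:basis}.
\end{theorem}

\begin{proof}
Let $\Mackey P$ be the algebra with this presentation and let $\Mackey F$ be the free
$\HS$-module on the basic monomials. The four classes in the cohomology of $B$ are
central by Remark~\ref{rem:signs} and satisfy \eqref{eq:relations}, so we have maps
\[
 \Mackey F\to\Mackey P\to\MH^{RO(\Pi B)}(B_+),
\]
the second a map of algebras. The composite is an isomorphism by
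Proposition~\ref{prop:basis}. It therefore suffices to show that the first map is onto.

In $\Mackey P$, multiplying the second relation by $(1-\kappa)\zeta_0$ and using the
first gives
\begin{equation}\label{eq:third}
 \zeta_0^2\cw=(1-\kappa)(\xi\cxw-e^2\zeta_0).
\end{equation}
Give $\zeta_0^k\zeta_1^\ell\cw^p\cxw^q$ the weight $k+2\ell$. In each of the three
equations \eqref{eq:relations} and \eqref{eq:third}, the monomials on the right have
smaller weight than the one on the left. A monomial that is not basic is divisible by
one of the three left sides, so it is an $\HS$-linear combination of monomials of
smaller weight. By induction on weight, the basic monomials span $\Mackey P$.
\end{proof}

\section{Lewis's calculation and other coefficient systems}\label{sec:other}

The $RO(\GG)$-graded calculation was not used above, so we obtain it as a consequence.

\begin{corollary}[{\cite[Theorem~5.1]{Le}}]
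There is an isomorphism of $\HS$-algebras
\[
 \MH^{RO(\GG)}(B_+)\cong
 \HS[\gamma,\Gamma]/\langle\gamma^2-e^2\gamma-\xi\Gamma\rangle.
\]
\end{corollary}

\begin{proof}
We have $\kappa\xi=0$, since $\rho$ is injective on $\HH^{2\sigma-2}$, and
$\kappa e=2e$. So multiplying \eqref{eq:third} by $\cw$ gives
$\gamma^2=\xi\Gamma+e^2\gamma$. Both sides of the claimed isomorphism are free on the
$\Gamma^j$ and $\gamma\Gamma^j$.
\end{proof}

The argument also gives directly the calculation with other coefficients, which is
derived in \cite[\S13]{Co} from a splitting of spectra.

\begin{corollary}
For any Mackey functor $\Mackey T$, multiplication by the basic monomials $m$ gives an
isomorphism
\[
 \bigoplus_m\MH^{RO(\GG)}(S^0;\Mackey T)\xrightarrow{\ \cong\ }
 \MH^{RO(\Pi B)}(B_+;\Mackey T).
\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:thom} and Lemma~\ref{lem:vanishing} hold with coefficients in
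$\Mackey T$, hence so does Proposition~\ref{prop:gysin}. Cohomology with coefficients
in $\Mackey T$ is a module over cohomology with Burnside ring coefficients, so
multiplication by $\zeta_1^n$ and $\zeta_0^n$ again provides sections of $r_0$ and
$r_1$. The proofs of Corollary~\ref{cor:split} and Proposition~\ref{prop:basis} then
apply unchanged.
\end{proof}

\end{document}
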